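\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\Vol{\operatorname{Vol}}
\numberwithin{equation}{section}

\title{Local area bounds for min-max minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the width of a closed manifold is realized by a minimal hypersurface whose area in every domain is at most the width of the domain plus twice the area of its boundary. In an arbitrary complete manifold, we show that every domain whose width exceeds its boundary area carries a minimal hypersurface of index at most one, with area equal to that width up to the boundary area. As a consequence, a complete manifold of finite volume either contains infinitely many minimal hypersurfaces of finite area, or its width is attained with no loss of area at infinity. The results hold in all dimensions $n\geq 3$ and assume nothing about the curvature at infinity.
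\end{abstract}
\maketitle

\section{Introduction}

An area-minimizing boundary cannot have much area inside a bounded region $\Omega$, because one can cut that part away and close the hole along $\partial\Omega$. This comparison is the reason why minimization works in non-compact manifolds. A min-max hypersurface is a saddle point, and the comparison does not apply to it. A priori only its total area is known, and along an exhaustion of a non-compact manifold most of that area might drift to infinity.

In this work we show that one-parameter min-max does control the location of the area, both from above and from below. We write $|\partial\Omega|$ for the boundary area of a bounded smooth domain $\Omega$, and $w(\Omega)$ for its \textit{width}: the least maximal area, measured inside $\Omega$, needed to sweep it out. The precise definition uses the Allen--Cahn energy and is given in \ref{energy}. For a closed manifold it agrees with the first Almgren--Pitts width \cite{dey1,gg}. A \textit{minimal cycle} is a sum, with positive integer multiplicities, of complete embedded minimal hypersurfaces, smooth outside a set of dimension at most $n-8$.

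Our existence result is:

\subsection*{Theorem A} \textit{Let $(N^n,g)$ be a complete Riemannian manifold, $n\geq 3$, and let $\Omega\subset N$ be a bounded open set with smooth non-empty boundary. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $|\partial\Omega|<w(\Omega)$;
\item[(b)] $\partial\Omega$ is strictly mean-concave.
\end{enumerate}
Then $N$ contains a minimal cycle $V$ of Morse index at most one, whose support meets $\overline\Omega$, and such that
\begin{equation*}
w(\Omega)-|\partial\Omega|\ \leq\ \|V\|(\overline\Omega)\ \leq\ \|V\|(N)\ \leq\ w(\Omega)+|\partial\Omega|.
\end{equation*}
In case (b) the support of $V$ meets $\Omega$.}

\medskip

In particular, at most $2|\partial\Omega|$ of the area of $V$ lies outside $\overline\Omega$.

Montezuma \cite{montezuma} found a closed minimal hypersurface through a mean-concave domain when $n\leq 7$ and the geometry at infinity satisfies his $\star_k$-condition, $k\leq\frac{2}{n-2}$. That condition forces connected minimal hypersurfaces of finite area to be compact, so Theorem A extends his result to all dimensions. Chambers and Liokumovich \cite{cl} produced a minimal hypersurface of finite area in every complete manifold of finite volume, generalizing the theorem of Thorbergsson and Bangert \cite{bangert} on closed geodesics. They need a domain whose boundary area is at most one tenth of its width, which they define with Morse functions. Dey \cite{dey2} carried their argument over to the Allen--Cahn equation. Building on Gromov \cite{gromov}, Song \cite{song} proved for $n\leq 7$ that a compact domain either meets a minimal hypersurface of finite area or has a singular mean-convex foliation. In those dimensions this gives the existence statement under hypotheses like (a) or (b). It does not say how much area the hypersurface has in the domain. What is new in Theorem A is the two-sided estimate, together with the range $n\geq 8$.

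The constant in (a) cannot be improved. Consider $\R^n$ with a metric $dt^2+f(t)^2g_{S^{n-1}}$, where $f'>0$ and $f\to1$, of bounded geometry. A connected minimal hypersurface of finite area would be compact, which the maximum principle forbids. On the other hand, a set that occupies half of a long cylinder has perimeter nearly as large as a cross-section, so the ratio $w(\Omega)/|\partial\Omega|$ tends to $1$ for large balls about the origin.

Our main result is the opposite estimate. It holds for all domains at the same time, and it is new for closed manifolds.

\subsection*{Theorem B} \textit{Let $(M^n,g)$ be a closed Riemannian manifold, $n\geq 3$. There is a minimal cycle $V$ of Morse index at most one, with $\|V\|(M)=w(M)$, such that
\begin{equation*}
\|V\|(\Omega)\leq w(\Omega)+2|\partial\Omega|
\end{equation*}
for every open set $\Omega\subset M$ with smooth boundary. In particular, if $\operatorname{Ric}\geq-(n-1)r^{-2}$, then $\|V\|(B(p,r))\leq C(n)\,r^{n-1}$ for every $p\in M$.}

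\medskip

The right-hand side depends only on the geometry of $\Omega$, however large the total area of $V$ may be. The monotonicity formula, by contrast, bounds local area in terms of total area. The closest earlier work we know is that of Chodosh, Liokumovich and Spolaor \cite{cls}, who use optimal nested sweepouts to obtain local minimizing properties of min-max hypersurfaces at small scales.

For a non-compact manifold $N$, define its width and its width at infinity by
\begin{equation*}
w(N)=\sup_\Omega w(\Omega),\qquad w_\infty(N)=\inf_{K\text{ compact}}\ \sup_{\Omega\cap K=\varnothing}w(\Omega).
\end{equation*}
The two theorems combine to give:

\subsection*{Theorem C} \textit{Let $(N^n,g)$ be a complete non-compact Riemannian manifold of finite volume, $n\geq 3$.
\begin{enumerate}
\item[(i)] If $w_\infty(N)>0$, then $N$ contains infinitely many connected minimal hypersurfaces of finite area.
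\item[(ii)] If $w_\infty(N)=0$, then $w(N)$ is finite, and it is the area of a minimal cycle of Morse index at most one.
\end{enumerate}}

The natural goal in this subject is Yau's conjecture for finite volume: every such manifold should contain infinitely many minimal hypersurfaces of finite area. Song \cite{song} proved it for $n\leq7$ when all connected minimal hypersurfaces of finite area are compact, and for hyperbolic three-manifolds. We do not prove it in general. It remains open in case (ii), and our arguments, which use the order structure of one-parameter families, do not apply to the higher widths.

\subsection*{Organization}
Section \ref{ideas} describes the two main ideas. Section \ref{prelim} fixes notation and states the results we quote. In Section \ref{descents} we study monotone descents from saddle points, and in Section \ref{nested} we replace arbitrary paths by nested ones. Section \ref{bounds} contains the local energy bound. Theorem A is proved in Section \ref{proofA}, and Theorems B and C in Section \ref{proofBC}.

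\section{Main ideas of the localization}\label{ideas}

We describe the arguments for sweepouts by boundaries of sets $F_t$, leaving aside all technical points.

For Theorem A, Morse theory lets us sweep out $\Omega$ by a chain of paths, each descending from a saddle point of index one. The first eigenfunction at a saddle is positive, so along each descent the sets only grow or only shrink. Such a motion crosses $\partial\Omega$ at most once, and therefore cannot bring more than $|\partial\Omega|$ of area into $\Omega$. Some slice of the chain has area at least $w(\Omega)$ inside $\Omega$. Hence the saddle from which that slice descends has area at least $w(\Omega)-|\partial\Omega|$ there. The monotonicity behind this is the one-sided minimizing property of mean-convex flows, which is also used in \cite{song}.

For Theorem B, suppose that the top slice of an optimal nested sweepout has too much area in $\Omega$. Removing that area saves a definite amount, but the removal has to cross a barrier, and near the top there is no room to do so. We avoid the barrier by never creating the excess. At a suitable earlier time $t_0$ we freeze the part of $F_t$ inside $\Omega$, and let the rest continue. This creates a wall along $\partial\Omega$. Because the sweepout is nested, $t_0$ can be chosen so that the wall never costs more than the freezing saves. We do the same backwards from a later time $t_1$. At the top there is now enough room to pass from one frozen state to the other by sweeping out $\Omega$. The result is a sweepout with lower maximal area, which is a contradiction.

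For the Allen--Cahn energy, these cut-and-paste operations become exact identities.

\section{Notation and preliminaries}\label{prelim}

\subsection{Conventions}
All manifolds are connected. A \textit{minimal hypersurface} is the closure of a connected smooth embedded minimal hypersurface of locally finite area, where the closure adds a set of Hausdorff dimension at most $n-8$. A \textit{minimal cycle} is a stationary varifold $V=\sum m_i\Sigma_i$, with $m_i\in\mathbb N$, whose support is smooth and embedded outside such a set. Its index is the Morse index of its regular part, without multiplicities. Mean-concave means that the mean curvature vector points out of the domain.

We let $D$ denote a compact manifold with smooth, possibly empty, boundary. A \textit{domain} in $D$ is a relatively open set $\Omega$ whose relative boundary $\partial\Omega$ is a smooth closed hypersurface in the interior of $D$. It need not be connected.

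\subsection{The energy and the width}\label{energy}
Fix a smooth even function $P$ that equals $(1-t^2)^2/4$ on $[-1,1]$, has $P'>0$ on $(1,\infty)$, and is quadratic for large $t$. Put $\sigma=\int_{-1}^1\sqrt{2P}$. For $\e>0$ and a positive function $a$, let
\begin{equation*}
E(u;A)=\frac1\sigma\int_A\frac\e2|\nabla u|^2+\frac{a}{\e}P(u),\qquad E(u)=E(u;D),\qquad u\in H^1(D).
\end{equation*}
The coefficient $a$ serves only to make critical points nondegenerate. We always assume $|a-1|\leq\e\leq 1/2$, and $a\equiv1$ unless a coefficient has been chosen.

A \textit{state} is a function in $H^1(D)$ with values in $[-1,1]$. Truncation at $\pm1$ does not increase the energy. The operations $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$ are continuous on $H^1$, and
\begin{equation}\label{modular}
E(u\vee v)+E(u\wedge v)=E(u)+E(v).
\end{equation}
In particular, both terms on the left are at most $E(u)+E(v)$.

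Let $w_\e(\Omega)$ be the infimum of $\max_sE(\gamma_s;\Omega)$ over all continuous paths $\gamma$ from $-1$ to $1$ in $H^1(\Omega)$. We may restrict to paths of states. With $a\equiv1$, define
\begin{equation*}
w(\Omega)=\limsup_{\e\to0}w_\e(\Omega).
\end{equation*}
Restricting paths shows that $w_\e$ and $w$ are monotone under inclusion.

\subsection{Profiles}\label{profiles}
By cutting off $\tanh(t/\sqrt2\e)$, choose smooth odd nondecreasing functions $q_\e:\R\to[-1,1]$, equal to $1$ for $t\geq\sqrt\e$, whose one-dimensional energy tends to $1$. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$, and set
\begin{equation*}
I_k=q_\e(d+k\sqrt\e),\qquad -3\leq k\leq1.
\end{equation*}
We will use the following facts:
\begin{itemize}
\item $I_1=1$ on $\Omega$, and $I_1=-1$ outside $\Omega^+=\{d>-2\sqrt\e\}$;
\item $I_{-1}=-1$ outside $\Omega$, and $I_{-1}=1$ on $\{d\geq2\sqrt\e\}$;
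\item $I_{-3}=-1$ on $\{d\leq2\sqrt\e\}$, and $I_{-3}=1$ on $\Omega^-=\{d>4\sqrt\e\}$;
\item $E(I_k)\to|\partial\Omega|$ as $\e\to0$, uniformly in $k$, by the coarea formula.
\end{itemize}
Applying the coarea formula to the path $s\mapsto q_\e(s-\operatorname{dist}(\cdot,p))$ gives
\begin{equation}\label{spheres}
w(\Omega)\leq\operatorname*{ess\,sup}_{t\leq R}|\partial B(p,t)|\qquad\text{if }\Omega\subset B(p,R).
\end{equation}
By Bishop's inequality, $w(\Omega)$ is therefore finite.

We quote two convergence theorems. The first is due to Modica \cite{modica}.

\subsection{Theorem}\label{gamma}
\textit{Let $\e_j\to0$, and let $u_j$ be states with $E(u_j;\Omega)$ bounded. A subsequence converges in $L^1(\Omega)$ to $2\cdot\mathbf 1_F-1$, for a set $F$ whose perimeter in $\Omega$ is at most $\liminf E(u_j;\Omega)$.}

\medskip

The second combines the work of Hutchinson and Tonegawa \cite{ht}, Tonegawa and Wickramasekera \cite{tw}, Guaraco \cite{guaraco} and, for the index, Gaspar \cite{gaspar}. All of these are interior results.

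\subsection{Theorem}\label{limit}
\textit{Let $U_j$ be open sets exhausting $N$, let $\e_j\to0$ and $a\equiv1$. Let $u_j:U_j\to[-1,1]$ be critical points of the energy, of Morse index at most one and with $E(u_j;U_j)$ bounded. Along a subsequence, the measures $E(u_j;\cdot)$ converge as Radon measures on $N$ to $\|V\|$, where $V$ is a possibly zero minimal cycle of index at most one.}

\subsection{Critical points}
The functional $E$ is $C^2$ and coercive on $H^1(D)$, and satisfies the Palais--Smale condition. Its critical points solve
\begin{equation}\label{ac}
-\e\Delta u+\frac a\e P'(u)=0
\end{equation}
with the Neumann condition. By the maximum principle, either $u\equiv\pm1$ or $|u|<1$ on $D$. Integrating \eqref{ac} shows that every critical point other than $0$ and $\pm1$ changes sign. The constants $\pm1$ are strict local minima, and $E(0)\to\infty$ as $\e\to0$.

\subsection{Lemma}\label{generic}
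\textit{Fix $\e$ and a number $\Lambda$ smaller than the energy of $0$ for $a\equiv1$. There are coefficients $a$, arbitrarily close to $1$ in $C^0$, with the following properties. The critical points with $E\leq\Lambda$ are finite in number and nondegenerate, and any two of them with the same energy agree up to sign.}

\begin{proof}
Take $a$ in a Sobolev space $H^k$, with $k$ large, and regard the left side of \eqref{ac} as a function of $(u,a)$. We claim that its derivative is onto at every zero with $u\not\equiv0$. This is clear for $u\equiv\pm1$. Otherwise, an element $v$ of the cokernel solves the linearized equation and satisfies $P'(u)v\equiv0$. So $v$ vanishes on the open set $\{u\neq0\}$, and $v\equiv0$ by unique continuation.

By the Sard--Smale theorem, for a dense set of $a$ all nonzero critical points are nondegenerate. Choose such an $a$ near $1$, and a level $\Lambda'\in(\Lambda,E(0))$. By compactness there are finitely many critical points with $E\leq\Lambda'$. For nearby coefficients they vary smoothly, and they account for all critical points with $E\leq\Lambda$.

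The derivative of $E(u)-E(v)$, for two of them, in the direction $\dot a$ is a positive multiple of $\int\dot a\,(P(u)-P(v))$. It vanishes for all $\dot a$ only if $u^2\equiv v^2$, and then $u\equiv\pm v$ by unique continuation. A further small change of $a$ therefore separates the critical values.
\end{proof}

\subsection{Remark}\label{atoone}
Fix $\e$ and let $a\to1$ uniformly. By elliptic estimates, critical points of index at most one subconverge in $C^1$ to a critical point for $a\equiv1$, again of index at most one. The numbers $w_\e(\Omega)$ and $E(I_k)$ converge as well. Thus the non-strict inequalities that we prove for the coefficients of Lemma \ref{generic} also hold for $a\equiv1$.

\section{Monotone descents}\label{descents}

In this section $\e$, $\Lambda$ and $a$ are as in Lemma \ref{generic}. The use of the order structure to study mountain passes is classical, see \cite{hofer,matano}.

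\subsection{An order-preserving map}\label{T}
Choose $\kappa>0$ so large that $h(x,t)=\kappa t-a(x)P'(t)/\e$ is nondecreasing in $t$. Give $H^1(D)$ the norm $\|u\|^2=\sigma^{-1}\int\e|\nabla u|^2+\kappa u^2$. Let $Tu$ be the solution of
\begin{equation*}
(-\e\Delta+\kappa)Tu=h(x,u)
\end{equation*}
with the Neumann condition. The map $T$ is continuous and preserves order. Its fixed points are the critical points of $E$. It maps the set of states into a relatively compact set of states.

We have $E(u)=\frac12\|u\|^2-\Psi(u)$, where $\Psi$ is convex and has gradient $T$. Therefore
\begin{equation}\label{decrease}
E(Tu)\leq E(u)-\tfrac12\|Tu-u\|^2.
\end{equation}

We call $u$ a \textit{subsolution} if $DE(u)\psi\leq0$ for all $\psi\geq0$ in $H^1(D)$.

\subsection{Lemma}\label{onesided}
\textit{Suppose that $u\leq u'$ and that the segment from $u$ to $u'$ consists of subsolutions. Then $E(v\vee u')\leq E(v\vee u)$ for every $v\in H^1(D)$.}

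\begin{proof}
Let $y=(v\vee u)\wedge u'$, so that $u\leq y\leq u'$. Since $P''$ is bounded below and $u'$ is a subsolution,
\begin{equation*}
E(y)\geq E(u')+DE(u')(y-u')-C\|y-u'\|_{L^2}^2\geq E(u')-C\|u'-u\|^2_{L^2}.
\end{equation*}
By \eqref{modular}, applied to $v\vee u$ and $u'$,
\begin{equation*}
E(v\vee u')-E(v\vee u)=E(u')-E(y)\leq C\|u'-u\|_{L^2}^2.
\end{equation*}
Divide the segment into $m$ equal parts, apply this to each part, and let $m\to\infty$.
\end{proof}

\subsection{Lemma}\label{rising}
\textit{Let $y$ be a state that is a subsolution, with $E(y)\leq\Lambda$. There is a continuous nondecreasing path of states $u_\tau$, from $y$ to a local minimum of $E$, such that
\begin{equation}\label{up}
\tau\mapsto E(v\vee u_\tau)\ \text{ is nonincreasing for every } v\in H^1(D).
\end{equation}
If $y$ is an unstable critical point, the path begins with $y+s\varphi$, $0\leq s\leq s_0$, where $\varphi>0$ is the first eigenfunction of the linearization of \eqref{ac}.}

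\begin{proof}
By the maximum principle, $Ty\geq y$. For $u=(1-s)y+sTy$, with $0\leq s\leq1$, we have weakly
\begin{equation*}
(-\e\Delta+\kappa)u\leq h(x,y)\leq h(x,u).
\end{equation*}
So the segment from $y$ to $Ty$ consists of subsolutions. The iterates $T^ky$ increase and lie in a compact set, hence converge in $H^1$ to a critical point. The polygon through them, completed by its limit, is a continuous path. It satisfies \eqref{up} by Lemma \ref{onesided}. Taking $v=-1$ shows that $E$ does not increase along it.

Suppose that $z$ is an unstable critical point, with first eigenvalue $\lambda_1<0$. The left side of \eqref{ac} at $z+s\varphi$ equals $s\lambda_1\varphi+O(s^2\varphi^2)$. For small $s>0$, the function $z+s\varphi$ is therefore a state and a subsolution, with energy less than $E(z)$. So from any unstable critical point we can continue along this segment and then iterate $T$ again. There are finitely many critical values below $\Lambda$, so the process stops at a stable critical point. Being nondegenerate, it is a local minimum.
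\end{proof}

We call this the \textit{rising path} of $y$. If $y$ is critical, the negative of the rising path of $-y$ is the \textit{falling path} of $y$. Along it,
\begin{equation}\label{down}
\tau\mapsto E(v\wedge u_\tau)\ \text{ is nonincreasing for every } v\in H^1(D).
\end{equation}
A \textit{saddle} is a critical point of index one. Its falling and rising paths together join two local minima. A \textit{chain} is a finite concatenation of such paths, each traversed in either direction.

\subsection{Lemma}\label{chain}
\textit{Let $\lambda\leq\Lambda$. Every component of $\{E<\lambda\}$ contains a local minimum. Any two local minima in the same component are joined by a chain whose saddles have energy less than $\lambda$.}

\begin{proof}
When the level crosses a critical value, the sublevel set changes, up to homotopy, by attaching one cell for each critical point at that level. The dimension of the cell is the index \cite[Chapter I, Sections 3 and 4]{chang}. Components are created only by local minima and are joined only by one-dimensional cells.

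The cell of a saddle $u$ can be taken to be a short segment through $u$ in the direction $\varphi$. Its ends lie on the rising and falling paths of $u$. After leaving $u$, these paths stay below the level $E(u)$ and end at local minima. The lemma follows by induction on the number of critical values below $\lambda$.
\end{proof}

\section{Nested paths}\label{nested}

The next lemma is the Allen--Cahn form of the nested sweepout theorem of Chambers and Liokumovich \cite{cl}; see also \cite{dey2}. We include a short proof.

\subsection{Lemma}\label{monotone}
\textit{If $\lambda>w_\e(D)$, there is a nondecreasing path of states from $-1$ to $1$ contained in $\{E<\lambda\}$.}

\begin{proof}
Take a path of states from $-1$ to $1$ in $\{E<\lambda\}$, and choose closely spaced points $p_i$ on it. By continuity of $\vee$, the segments from $p_i$ to $p_i\vee p_{i+1}$, and from there to $p_{i+1}$, lie in $\{E<\lambda\}$. We obtain a polygon with vertices $z_0=-1,\dots,z_m=1$, in which consecutive vertices are ordered.

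We prove by induction on $k$ that there is a nondecreasing path of states in $\{E<\lambda\}$ from $-1$ to some $v\geq z_k$. The case $k=m$ is the lemma. If $z_{k+1}\leq z_k$, the inductive step is trivial. Suppose $z_k\leq z_{k+1}$, and let $v'$ minimize $E$ on the set $\{z_k\leq u\leq v\}$. From \eqref{modular} we get two inequalities:
\begin{itemize}
\item if $y\leq v$, then $y\vee v'$ is a competitor for $v'$, so $E(y\wedge v')\leq E(y)$;
\item if $y\geq z_k$, then $y\wedge v'$ is a competitor for $v'$, so $E(y\vee v')\leq E(y)$.
\end{itemize}
Apply $y\mapsto y\wedge v'$ to the path already constructed. This gives a nondecreasing path from $-1$ to $v'$. Continue it by the image under $y\mapsto y\vee v'$ of the segment from $z_k$ to $z_{k+1}$. The new path stays in $\{E<\lambda\}$ and ends at $z_{k+1}\vee v'\geq z_{k+1}$.
\end{proof}

\section{Local energy bounds}\label{bounds}

\subsection{Proposition}\label{local}
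\textit{Let $a\equiv1$ and suppose that $w_\e(D)<E(0)$. There is a critical point $u$ of index at most one, with $E(u)=w_\e(D)$, such that for every domain $\Omega\subset D$,
\begin{equation}\label{localbound}
E(u;\Omega^-)\leq w_\e(\Omega)+E(I_{-1})+E(I_{-3}).
\end{equation}}

\subsection*{Proof of Proposition \ref{local}}
Fix $\Lambda\in(w_\e(D),E(0))$. By Remark \ref{atoone}, it is enough to prove the statement for coefficients $a$ near $1$ given by Lemma \ref{generic}. Put $L=w_\e(D)$, which is positive because $-1$ is a strict local minimum.

Apply Lemma \ref{chain} with $\lambda$ slightly above $L$, so that $(L,\lambda)$ contains no critical value. The resulting chain from $-1$ to $1$ has maximal energy at least $L$, attained at a saddle. Hence there is a saddle $u$ of energy exactly $L$. By Lemma \ref{generic}, $\pm u$ are the only critical points at this level.

Suppose that \eqref{localbound} fails for some $\Omega$, and let $4\theta>0$ be the difference between its two sides. We will construct a path from $-1$ to $1$ in $\{E<L\}$, contradicting the definition of $L$.

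\subsubsection*{\textbf{Step 1: a nested path.}}
The function $u$ changes sign, and $E(\cdot\,;\Omega^-)$ is even and lower semicontinuous in $L^2$. So there is $\rho>0$, smaller than the $L^2$ norms of the positive and negative parts of $u$, such that every state $y$ within $L^2$-distance $2\rho$ of $u$ or $-u$ satisfies
\begin{equation}\label{heavy}
E(y;\Omega^-)>w_\e(\Omega)+E(I_{-1})+E(I_{-3})+3\theta.
\end{equation}

By \eqref{decrease} and the compactness of $T$, there is $\delta\in(0,\theta)$ with the following property. If $y$ is a state with $E(y)<L+\delta$ and $E(Ty)>L-\delta$, then $Ty$ is within $L^2$-distance $\rho$ of $u$ or $-u$.

Take the path of Lemma \ref{monotone} for $\lambda=L+\delta$, and apply $T$ to it. We get a nondecreasing path of states $u_t$, $t\in[0,1]$, from $-1$ to $1$, with $E(u_t)<L+\delta$. Call $t$ \textit{high} if $E(u_t)>L-\delta$. At a high time, $u_t$ is $\rho$-close to $\pm u$. By the definition of $L$, there is a high time $t_*$.

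Let $t<t'$ be high times. Since $u_t\leq u_{t'}$, the choice of $\rho$ prevents one of these states from being $\rho$-close to $u$ and the other to $-u$. So they are close to the same one, and every state between them is $2\rho$-close to it. We conclude:
\begin{equation}\label{between}
\text{\eqref{heavy} holds for } u_t \text{ whenever $t$ lies between two high times, or is high.}
\end{equation}

\subsubsection*{\textbf{Step 2: the freezing times.}}
Put $\chi=-I_{-3}$ and $\chi'=I_{-1}$. At every point of $D$, at least one of $\chi$ and $\chi'$ equals $1$. Define
\begin{equation*}
\alpha(t)=E(u_t\vee\chi),\qquad\beta(t)=E(u_t\wedge\chi').
\end{equation*}
On $\Omega^-$ we have $\chi=-1$ and $\chi'=1$, so both functions are at least $E(u_t;\Omega^-)$.

Let $t_0$ minimize $\alpha$ on $[0,t_*]$, and let $t_1$ minimize $\beta$ on $[t_*,1]$. Comparing with the endpoints gives
\begin{equation}\label{ends}
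\alpha(t_0)\leq\alpha(0)=E(I_{-3}),\qquad\beta(t_1)\leq\beta(1)=E(I_{-1}).
\end{equation}
Hence $u_{t_0}$ and $u_{t_1}$ do not satisfy \eqref{heavy}. By \eqref{between}, no time in $[0,t_0]\cup[t_1,1]$ is high. On these two intervals we keep the path $u_t$, whose energy there is less than $L$.

\subsubsection*{\textbf{Step 3: the frozen paths.}}
For $t\in[t_0,t_*]$, let
\begin{equation*}
v_t=(u_t\wedge\chi)\vee u_{t_0}.
\end{equation*}
Then $v_{t_0}=u_{t_0}$. Since $u_{t_0}\leq u_t$, identity \eqref{modular} gives
\begin{equation*}
E(v_t)=E(u_t\wedge\chi)+E(u_{t_0})-E(u_{t_0}\wedge\chi).
\end{equation*}
It also gives $E(u_t\wedge\chi)=E(u_t)+E(\chi)-\alpha(t)$ for every $t$. Therefore
\begin{equation}\label{frozen}
E(v_t)=E(u_t)-\big(\alpha(t)-\alpha(t_0)\big).
\end{equation}
The bracket is nonnegative by the choice of $t_0$. At a high time it exceeds $3\theta>\delta$, by \eqref{heavy} and \eqref{ends}. So $E(v_t)<L$ on $[t_0,t_*]$.

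In the same way, for $t\in[t_*,t_1]$ let $v'_t=(u_t\vee\chi')\wedge u_{t_1}$. Then $v'_{t_1}=u_{t_1}$, and
\begin{equation*}
E(v'_t)=E(u_t)-\big(\beta(t)-\beta(t_1)\big)<L.
\end{equation*}

\subsubsection*{\textbf{Step 4: joining the frozen paths.}}
Choose a path of states $\gamma_s$, $s\in[0,1]$, from $-1$ to $1$ in $H^1(\Omega)$, with $E(\gamma_s;\Omega)<w_\e(\Omega)+\theta$. Since $\chi'=-1$ outside $\Omega$, the function $\gamma_s\wedge\chi'$ extends by $-1$ to a continuous path in $H^1(D)$. Let
\begin{equation*}
z_s=v_{t_*}\vee(\gamma_s\wedge\chi'\wedge u_{t_1}).
\end{equation*}
Then $z_0=v_{t_*}$. We claim that $z_1=v'_{t_*}$. Where $\chi=1$, both equal $u_{t_*}\vee(\chi'\wedge u_{t_1})$. Where $\chi'=1$, both equal $u_{t_1}$. These two sets cover $D$, which proves the claim.

Finally, by \eqref{modular}, \eqref{frozen}, \eqref{ends} and \eqref{heavy},
\begin{align*}
E(z_s)&\leq E(v_{t_*})+E(\gamma_s;\Omega)+\beta(t_1)\\
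&\leq L+\delta-\alpha(t_*)+E(I_{-3})+w_\e(\Omega)+\theta+E(I_{-1})\\
&<L+\delta-2\theta<L.
\end{align*}
The concatenation of $u|_{[0,t_0]}$, $v$, $z$, $v'$ and $u|_{[t_1,1]}$ joins $-1$ to $1$ in $\{E<L\}$. This is the desired contradiction. \qed

\section{Proof of Theorem A}\label{proofA}

Write $b=|\partial\Omega|$ and $w=w(\Omega)$. Let $\e\to0$ along a sequence for which $w_\e(\Omega)\to w$. Let $D\subset N$ be a compact connected smooth domain containing a fixed neighborhood of $\overline\Omega$. Take $\Lambda=w+b+1$, and $a$ as in Lemma \ref{generic}. The terms $o(1)$ below tend to zero with $\e$, uniformly in $D$ and $a$.

\subsubsection*{\textbf{Step 1: a saddle in case (a).}}
Take a nearly optimal path $\gamma_s$ for $w_\e(\Omega)$. The path $\gamma_s\wedge I_{-1}$, followed by $I_k$ for $-1\leq k\leq1$, joins $-1$ to $I_1$ with energy at most $w+b+o(1)$. By Lemma \ref{chain}, the state $I_1$ is joined within $\{E<E(I_1)+\e\}$ to a local minimum $\bar u$. By the same lemma, $-1$ is joined to $\bar u$ by a chain whose saddles have energy at most $w+b+o(1)$.

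The chain, followed by the path from $\bar u$ to $I_1$, restricts on $\Omega$ to a path from $-1$ to $1$. So it contains a point $p$ with $E(p;\Omega)\geq w_\e(\Omega)$. Since $b<w$, for small $\e$ this point lies on the chain. It is therefore on the rising or falling path of some saddle $u$.

In the first case, \eqref{up} with $v=-I_1$ gives
\begin{equation*}
E(p;\Omega)\leq E(p\vee(-I_1))\leq E(u\vee(-I_1))\leq E(u;\Omega^+)+E(I_1).
\end{equation*}
In the second case, \eqref{down} with $v=I_1$ gives the same bound. Thus
\begin{equation}\label{casea}
E(u)\leq w+b+o(1),\qquad E(u;\Omega^+)\geq w-b-o(1).
\end{equation}

\subsubsection*{\textbf{Step 2: a barrier in case (b).}}
Assume that (b) holds and (a) does not, so that the lower bound in the theorem is trivial. Passing to a component, we may assume that $\Omega$ is connected. We claim that there are $\nu\in(0,\Vol(\Omega)/2)$ and $c>0$ such that
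\begin{equation}\label{barrier}
F\subset\Omega,\quad \Vol(\Omega\setminus F)=\nu\quad\Longrightarrow\quad\operatorname{Per}(F)\geq b+3c.
\end{equation}

By strict mean-concavity, $\Delta d$ is bounded below by a positive constant on a thin collar $\{0\leq d\leq r\}$. Let $Y=-(1-\zeta d)\nabla d$ there, with $\zeta>0$ so small that $\operatorname{div}Y\leq-c_1<0$. Extend $Y$ to $\Omega_1=\{d>r\}$ with $|Y|\leq1-\zeta r$. Put $Z=\Omega\setminus F$. The divergence theorem on $F$ and on $\Omega$ gives
\begin{equation*}
\operatorname{Per}(F)-b\geq\zeta r\operatorname{Per}(Z;\Omega_1)+c_1\Vol(Z)-C\Vol(Z\cap\Omega_1).
\end{equation*}
For small $\Vol(Z)$, the relative isoperimetric inequality in $\Omega_1$ shows that the first term on the right dominates the last. This proves \eqref{barrier}.

Put $I=I_{-1}$ and $m(u)=\frac12\int_\Omega(1+u)$. By \eqref{barrier} and Theorem \ref{gamma}, for small $\e$ every state $u$ satisfies
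\begin{equation}\label{acbarrier}
u\leq I,\quad m(u)=\Vol(\Omega)-\nu\quad\Longrightarrow\quad E(u)\geq b+2c,
\end{equation}
while $E(I)<b+c$.

Call a state $u$ \textit{positive} if $m(u\wedge I)>\Vol(\Omega)-\nu$, and \textit{negative} if $-u$ is positive. No state is both. By Theorem \ref{gamma} and the relative isoperimetric inequality in $\Omega$, there is $c'\in(0,c)$ such that, for small $\e$, every state with $E(u;\Omega)<c'$ is positive or negative.

\subsubsection*{\textbf{Step 3: a saddle in case (b).}}
Let $y$ minimize $E$ among the states $u\leq I$ with $m(u)\geq\Vol(\Omega)-\nu$. Then $E(y)\leq E(I)$, so \eqref{acbarrier} shows that $y$ is positive. For $\psi\geq0$ and small $s>0$, the state $(y-s\psi)\vee(-1)$ is a competitor. Hence $y$ is a subsolution, and its rising path ends at a positive local minimum $\bar u$.

The path $\gamma_s\wedge y$ joins $-1$ to $y$ with energy at most $w+b+o(1)$. By Lemma \ref{chain}, there is a chain from $-1$ to $\bar u$ with the same energy bound.

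Suppose that every saddle $u$ of this chain has $E(u;\Omega)<c'$. If $u$ is positive, so is its rising path. Along its falling path, \eqref{down} gives
\begin{equation*}
E(u_\tau\wedge I)\leq E(u\wedge I)\leq E(u;\Omega)+E(I)<b+2c.
\end{equation*}
By \eqref{acbarrier} and continuity, the falling path also stays positive. By symmetry, both paths of a negative saddle stay negative. The chain then cannot join the negative state $-1$ to the positive state $\bar u$. Hence some saddle satisfies
\begin{equation}\label{caseb}
E(u)\leq w+b+o(1),\qquad E(u;\Omega)\geq c'.
\end{equation}

\subsubsection*{\textbf{Step 4: passage to the limit.}}
By Remark \ref{atoone}, for $a\equiv1$ there are critical points of index at most one that satisfy \eqref{casea}, or \eqref{caseb}. Let $D$ run through an exhaustion of $N$ as $\e\to0$, and apply Theorem \ref{limit}. We obtain a minimal cycle $V$ of index at most one, with $\|V\|(N)\leq w+b$.

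The sets $\Omega^+$ shrink to the compact set $\overline\Omega$. So $\|V\|(\overline\Omega)\geq w-b>0$ in the first case, and $\|V\|(\overline\Omega)\geq c'$ in the second. Finally, if $\partial\Omega$ is strictly mean-concave, White's maximum principle \cite{white} says that a stationary varifold supported outside $\Omega$ cannot touch $\partial\Omega$. Thus the support of $V$ meets $\Omega$. \qed

\section{Proofs of Theorems B and C}\label{proofBC}

\subsection*{Proof of Theorem B}
Apply Proposition \ref{local} with $D=M$, along a sequence $\e\to0$ for which $w_\e(M)\to w(M)$. By Theorem \ref{limit}, the energy measures subconverge to $\|V\|$, where $V$ is a minimal cycle of index at most one. Since $M$ is compact, $\|V\|(M)=w(M)$.

The critical points do not depend on $\Omega$, and the sets $\Omega^-$ exhaust $\Omega$ as $\e\to0$. Hence \eqref{localbound} and \ref{profiles} give
\begin{equation*}
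\|V\|(\Omega)\leq w(\Omega)+2|\partial\Omega|
\end{equation*}
for every domain $\Omega$.

Suppose now that $\operatorname{Ric}\geq-(n-1)r^{-2}$. Apply the coarea formula to a smooth approximation of the distance to $p$. This gives a domain $\Omega$ with $B(p,r)\subset\Omega\subset B(p,2r)$ and $|\partial\Omega|\leq C\Vol(B(p,2r))/r$. By Bishop's inequality and \eqref{spheres}, both $|\partial\Omega|$ and $w(\Omega)$ are at most $C(n)r^{n-1}$. \qed

\medskip

Part (i) of Theorem C follows from a criterion that does not need finite volume.

\subsection{Corollary}\label{infinite}
\textit{Let $N$ be complete and non-compact. Suppose that there are $\delta>0$ and non-empty bounded smooth domains $\Omega_j$, leaving every compact set, with $w(\Omega_j)\geq(1+\delta)|\partial\Omega_j|$. Then $N$ contains infinitely many connected minimal hypersurfaces of finite area.}

\begin{proof}
Theorem A gives minimal cycles $V_j$ of finite area with
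\begin{equation*}
\frac{\|V_j\|(\overline{\Omega_j})}{\|V_j\|(N)}\geq\frac{w(\Omega_j)-|\partial\Omega_j|}{w(\Omega_j)+|\partial\Omega_j|}\geq\frac{\delta}{2+\delta}.
\end{equation*}
So some minimal hypersurface $\Sigma_j$ occurring in $V_j$ has at least this fraction of its area in $\overline{\Omega_j}$. A fixed hypersurface of finite area has this property for only finitely many $j$.
\end{proof}

\subsection*{Proof of Theorem C}
Since $N$ has finite volume, the coarea formula gives an exhaustion by compact connected smooth domains $K_j\subset\operatorname{int}K_{j+1}$, with $b_j=|\partial K_j|\to0$.

Suppose that $w_\infty(N)>0$, and fix $c\in(0,w_\infty(N))$. For each $j$, some bounded domain disjoint from $K_j$ has width greater than $c$. By monotonicity of the width, the same is true of $\Omega_j=\operatorname{int}K_l\setminus K_j$ for some $l>j$. Since $|\partial\Omega_j|=b_j+b_l\to0$, Corollary \ref{infinite} applies. This proves (i).

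Suppose that $w_\infty(N)=0$. Then $\delta_i=\sup_{j>i}w(K_j\setminus K_i)$ tends to zero as $i\to\infty$. For each $j$, apply Proposition \ref{local} with $D=K_j$ and $\e=\e_j$. We choose $\e_j<1/j$ so small that the resulting critical point $u_j$ satisfies
\begin{gather}
|E(u_j)-w(K_j)|\leq1/j,\label{total}\\
E(u_j;K_j\setminus K_{i+1})\leq\delta_i+2b_i+1/j\qquad\text{for } i<j,\label{tail}\\
E(u_j;K_{i})\leq w(K_{i+1})+2b_{i+1}+1/j\qquad\text{for } i+1<j.\label{core}
\end{gather}
Here \eqref{tail} comes from \eqref{localbound} for the domain $K_j\setminus K_i$, whose relative boundary in $D$ is $\partial K_i$. Inequality \eqref{core} comes from \eqref{localbound} for the domain $\operatorname{int}K_{i+1}$. Only finitely many conditions are imposed on each $\e_j$.

Fix $i$ with $\delta_i<\infty$. Then \eqref{tail}, together with \eqref{core} for $K_{i+1}$, bounds $E(u_j)$ independently of $j$. By \eqref{total}, $w(N)=\lim_jw(K_j)$ is finite.

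By Theorem \ref{limit}, the energy measures subconverge to $\|V\|$, for a minimal cycle $V$ of index at most one. By \eqref{tail}, no energy escapes to infinity. Therefore
\begin{equation*}
\|V\|(N)=\lim_{j\to\infty}E(u_j)=w(N).
\end{equation*}
This proves (ii). \qed

\end{document}
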